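\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip}
\bibpunct{(}{)}{;}{a}{,}{,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Cov}{Cov}

\title{\large\bfseries Synthetic Control for Conditional Distributions
with Unknown Link Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

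\begin{document}
\maketitle

\begin{abstract}
\noindent
Synthetic control and difference-in-differences methods for conditional
distributions impose a factor structure on a scale chosen by the analyst, and
the counterfactual depends on that choice. We show that one continuous
covariate makes the choice unnecessary. Each group may have its own unknown
link function. The common factors, whose number is unknown, are unrestricted
smooth functions of the outcome and the covariates. The numbers of groups and
periods are fixed. Under an overlap condition, for all links, all loadings
that put the treated group in the span of the donors, and almost every factor
surface, the counterfactual conditional distribution is identified from one
pre-treatment period. Two periods suffice if the groups also have functional
fixed effects. The recovery is Lipschitz stable. An estimator based on two
quadratic programs estimates covariate-averaged distributional effects at the
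$\sqrt n$ rate, with a Gaussian process limit, even when links and weights
are not identified. A bootstrap gives a supremum test and uniform confidence
bands. The model contains smooth versions of distribution regression synthetic
control, distribution regression difference-in-differences and
changes-in-changes.

\medskip\noindent
\textbf{Keywords:} Causal inference, changes-in-changes, distribution
regression, functional form, nonparametric identification, web geometry.

\medskip\noindent
\textbf{JEL Codes:} C12, C14, C21, C23.
\end{abstract}

%% ---------------------------------------------------------------
\section{Introduction}
%% ---------------------------------------------------------------

The synthetic control (SC) method of \citet{AG03} and \citet{ADH10} predicts
the untreated outcome of a treated unit by a linear combination of donor
units. Its usual justification is a linear factor model. Linearity on one
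scale is not linearity on another, so the method requires the analyst to know
the right scale. The same is true of difference-in-differences (DiD):
\citet{RS23} show that parallel trends survives all monotone transformations
of the outcome only in special cases.

Distributional methods inherit this problem. \citet{Gun23} combines quantile
functions, so the scale of the outcome matters. \citet{RB26} work within a
given exponential family. \citet{FV26} and \citet{DT24} impose parallel trends
on the distribution function after applying a known link. Changes-in-changes
\citep{AI06} needs no scale, but it has a single common factor, so that every
donor must be a valid control on its own. \citet{CF26} add group-level
heterogeneity by using many groups or many periods, and \citet{Ryu26} studies
the sign of a DiD effect over the Box--Cox family.

Our starting point is \citet{Wied26}, who introduces SC for \emph{conditional}
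distributions. He uses the distribution regression (DR) model
$F_{it}(y\mid x)=\Lambda(x'\theta_{it}(y))$ of \citet{FP95} and \citet{CFM13}
and combines the donors' parameter functions. With fixed numbers of groups and
periods he obtains $\sqrt n$ inference. The link $\Lambda$ is known and common
to all groups, the index is linear in $x$, and the weights are unique. He
lists nonparametric estimation of the link as a topic for future work.

This paper asks whether such functional form restrictions are needed at all.
We consider untreated distribution functions of the form
\[
 F^0_{it}(y\mid x)=\Lambda_i\bigl(a_i(y,x)+\mu_i'f_t(y,x)\bigr),
\]
with or without the fixed effects $a_i$, in which every object on the right is
unknown. The model places no restriction on a single group--period cell beyond
smoothness and strict monotonicity, so a link cannot be learned from the fit
within a cell. Without covariates, one pre-treatment period cannot
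discriminate between any two convex combinations of donors
(Remark~\ref{rem:nox}).

Our first contribution is that a single continuous covariate changes this,
however many donors and factors there are. The counterfactual is identified
under a richness condition on the pre-treatment factors
(Theorem~\ref{thm:id}), and this condition holds for almost every factor
surface (Theorem~\ref{thm:generic}). The second contribution is that the
resulting inverse problem is well posed. Errors in the observed distributions
pass to the counterfactual with a bounded factor (Theorem~\ref{thm:stable}).
Effects averaged over covariates can be estimated at the $\sqrt n$ rate, with
valid uniform confidence bands (Theorem~\ref{thm:main}). With fixed effects,
or under a rank condition on the loadings, the link of the treated group is
$\sqrt n$-estimable too. The estimator does not select the number of factors
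and does not need unique weights.

The argument concerns equations $\sum_i g_i(F_i(y\mid x))=0$ in unknown
functions $g_i$. The conditional quantile curves of the groups form a web in
the $(y,x)$-plane, and the solutions are its \emph{abelian relations}. It is
classical that these form a finite-dimensional space, which can be found by
repeated differentiation and is trivial for a generic web; see \citet{BB38},
\citet{PP15} and \citet{DL17}. Our webs are not generic, because the factor
model forces relations on them. What has to be shown is that they have no
\emph{accidental} relations, which hold before the treatment and fail after
it, and that approximate relations are close to exact ones. The second
statement is akin to the closedness theorems for sums of ridge functions in
\citet{Bom84}.

The closest identification result known to us comes from signal processing.
\citet{LF22} remove unknown coordinatewise distortions from a linear mixture
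by solving an equation of the same type. They require $K$ latent coordinates
to vary freely, with $K(K+1)/2$ at least the number of channels. For the 43
states in \citet{Wied26}, this would take eight continuous covariates in our
setting. Estimation of additive implicit equations goes back to \citet{DBS94}.
That averaging over a covariate can give $\sqrt n$ rates for an unknown
transformation is known from \citet{Hor96} and \citet{CKK15}. Our bias
correction adapts the balancing idea of \citet{HW21} and the time weights of
\citet{Ark21}, with cross-fitting as in \citet{DML18}. Like \citet{Ben22}, we
use a penalty to select one among many solutions for the nuisance functions.

Section~2 presents the model, the estimator and the tests. Section~3 states
the identification and limit theorems, and Section~4 concludes. The paper is
theoretical and contains no simulations or empirical results.

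%% ---------------------------------------------------------------
\section{Framework and Estimation}
%% ---------------------------------------------------------------
\subsection{Framework}

Group $i=1$ is treated in period $T=T_0+1$, and groups $i=2,\dots,J+1$ are
never treated. We cover two designs at once: $T_0=1$ without fixed effects,
and $T_0=2$ with fixed effects. Put $\rho=T_0-1\in\{0,1\}$. Terms multiplied
by $\rho$ are absent if $T_0=1$.

Let $F_{it}(z)$, $z=(y,x)\in\R^{1+d}$, $d\ge1$, be the conditional
distribution function of the outcome in cell $(i,t)$, and let $F^0_{it}$ be
its untreated counterpart. The two coincide unless $(i,t)=(1,T)$. The model is
imposed on a bounded open box $\calZ=\calY\times\calX$. We study effects on a
compact box $\calZ_0=\calY_0\times\calX_0$ and fix an open box $\calZ_1$ with
$\calZ_0\subset\calZ_1$ and $\overline{\calZ_1}\subset\calZ$. A function of
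$z$ is called smooth if it is $C^\infty$ near $\overline\calZ$.

\begin{assumption}[Factor Structure with Unknown Links]\label{ass:model}
Near $\overline\calZ$, for all $i$ and $t\le T$,
\[
 F^0_{it}=\Lambda_i\circ\eta_{it},\qquad
 \eta_{it}=\rho\,a_i+\mu_i'f_t,\qquad \partial_y\eta_{it}>0 .
\]
Here $\Lambda_i$ is an increasing $C^\infty$ diffeomorphism from an open
interval onto $(0,1)$, the functions $a_i$ (scalar) and $f_t$
($\R^r$-valued) are smooth, and $\mu_i\in\R^r\setminus\{0\}$. There are real
weights with $\mu_1=\sum_{i\ge2}w_i\mu_i$.
\end{assumption}

\begin{remark}[Special cases]
Up to smoothness, the following models are included.
(i) Take $T_0=1$, a known common link, $f_t=(x'\theta_{it}(y))_{i\ge2}$, unit
vectors as donor loadings and $\mu_1=w$. This is the model of \citet{Wied26}
under his parallel trends and balance assumptions.
(ii) Take $T_0=2$, $J=r=1$, $\mu_1=\mu_2=1$ and a known common link. This is
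the model of \citet{FV26}, imposed over three periods. The identity link gives
parallel trends of distribution functions.
(iii) Let $Y=h_t(U,X)$ with $h_t$ increasing in $U$, and let $U\sim\Lambda_i$
be independent of $X$ in group $i$. This changes-in-changes model is the case
$T_0=r=1$, with $f_t(\cdot,x)$ the inverse of $h_t(\cdot,x)$.
\end{remark}

\begin{remark}[The role of the covariate]\label{rem:nox}
Let $T_0=1$, and let the $F_{it}$ be diffeomorphisms of $\R$ onto $(0,1)$ that
do not depend on $x$. Take any $w$ in the simplex and put
$F^w_t=\sum_{i\ge2}w_iF_{it}$. Assumption~\ref{ass:model} holds with
$f_t=(F_{it})_{i\ge2}$, unit loadings and identity links for the donors,
$\mu_1=w$ and $\Lambda_1=F_{11}\circ(F_1^w)^{-1}$. Hence every counterfactual
$F_{11}\circ(F^w_1)^{-1}\circ F^w_2$ is compatible with the data.
Identification fails as soon as two donors give different changes-in-changes
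predictions.
\end{remark}

For a tuple $g=(g_1,\dots,g_{J+1})$ of functions on $(0,1)$ define
\[
 R_tg=\sum_{i=1}^{J+1}g_i(F^0_{it})-\rho\sum_{i=1}^{J+1}g_i(F^0_{i,t-1}),
 \quad t\in\{T_0,T\},\qquad A:=R_{T_0}.
\]
The operator $A$ involves only pre-treatment distributions. The tuple
\begin{equation}\label{eq:true}
 g_1=\Lambda_1^{-1},\qquad g_i=-w_i\Lambda_i^{-1}\quad(i\ge2)
\end{equation}
satisfies $Ag=0$ and $R_Tg=0$. If $g_1$ is strictly increasing, the equation
$R_Tg=0$ says that $F^0_{1T}$ equals
\begin{equation}\label{eq:Phi}
 \Phi(g,F):=g_1^{-1}\Bigl(-\sum_{i\ge2}g_i(F_{iT})
 +\rho\sum_{i\ge1}g_i(F_{iT_0})\Bigr),
\end{equation}
where $F=(F_{it})$ collects the observed distributions. This suggests solving
$Ag=0$ and inserting a solution into \eqref{eq:Phi}.

Besides $F^0_{1T}$ itself, we are interested in
\begin{equation}\label{eq:Delta}
 \Delta(y)=\int_{\calX_0}\omega(x)\bigl[F_{1T}(y,x)-F^0_{1T}(y,x)\bigr]dx,
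 \qquad y\in\calY_0,
\end{equation}
for a given bounded measurable $\omega$ that is not zero almost everywhere. A
density $\omega$ gives the distributional effect for a subpopulation, such as
young workers with little schooling. A difference of two densities measures
heterogeneity of the effect. We also consider the normalised inverse link
\[
 \Gamma(u)=\frac{\Lambda_1^{-1}(u)-\Lambda_1^{-1}(u_0)}
 {\Lambda_1^{-1}(u_1)-\Lambda_1^{-1}(u_0)},\qquad u\in[u_0,u_1],
\]
on a fixed interval $[u_0,u_1]\subset\bigcup_{t\le T_0}F_{1t}(\calZ_1)$.

\subsection{Point Estimation}

Let $H^m$ be the space of tuples $g$ with components in the Sobolev space
$W^{m,2}[0,1]$. For a linear functional $\ell$ put
$\|\ell\|_{-m}=\sup\{|\ell(g)|:\|g\|_{H^m}\le1\}$. Write $\|\cdot\|_\calW$ for
the $L^2$ norm on a box $\calW$, and $\langle\cdot,\cdot\rangle$ for the inner
product of $L^2(\calZ_1)^2$. Let $Df=(f,\partial_yf)$ and $Bg=D(Ag)$. The
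operator $B_{\tilde F}$ is $B$ with $\tilde F$ in place of $F$, and
$B_{\tilde F}^*b$ is the functional $g\mapsto\langle b,B_{\tilde F}g\rangle$.

Split the sample of every cell into two halves. On each half compute
\begin{equation}\label{eq:kernel}
 \frac{\sum_j\bar\kappa\bigl((y-Y_j)/h\bigr)\,\kappa_h(x-X_j)}
 {\sum_j\kappa_h(x-X_j)},
\end{equation}
where $\kappa$ is a kernel, $\bar\kappa(v)=\int_{-\infty}^v\kappa$, and
$\kappa_h$ is the product kernel with bandwidth $h$. Call the two collections
of estimates $\tilde F$ and $\hat F$. With probability tending to one they are
well defined and $[0,1]$-valued on $\calZ$, and definitions off this event are
immaterial. Let $\delta=\delta_n>0$ be a tuning parameter.

\emph{Step 1: Fit the links.} With
$\calG=\{g\in H^4:g_1'\ge1\text{ on }[0,1]\}$, let
\begin{equation}\label{eq:pilot}
 \tilde g=\argmin_{g\in\calG}\ \|B_{\tilde F}g\|_\calZ^2
 +\delta^2\|g\|_{H^4}^2,\qquad
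 \tilde F^0_{1T}=\Phi(\tilde g,\tilde F).
\end{equation}
For $g\in\calG$ we extend $g_1^{-1}$ by the constants $0$ and $1$, so that it
is $1$-Lipschitz on $\R$.

\emph{Step 2: Balance.} Let $\tilde R_T$ be $R_T$ computed from $\tilde F$ and
$\tilde F^0_{1T}$. Put
\begin{align}
 \tilde\ell_y(g)&=\int_{\calX_0}\omega(x)\,
 \frac{(\tilde R_Tg)(y,x)}{\tilde g_1'(\tilde F^0_{1T}(y,x))}\,dx,
 \label{eq:ell}\\
 \tilde b_y&=\argmin_{b\in L^2(\calZ_1)^2}\
 \|\tilde\ell_y-B_{\tilde F}^*b\|_{-2}^2+\delta\|b\|^2_{\calZ_1}.
 \label{eq:balance}
\end{align}
The functional $\tilde\ell_y$ is the first-order effect of an error in $g$ on
the estimate of $\Delta(y)$. The function $\tilde b_y$ weights the
pre-treatment residuals so that they reproduce this effect.

\emph{Step 3: Correct.} On the other half of the data evaluate
\begin{equation}\label{eq:Psi}
 \Psi_y(\hat F)=\int_{\calX_0}\omega(x)
 \bigl[\hat F_{1T}-\Phi(\tilde g,\hat F)\bigr](y,x)\,dx
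 -\langle\tilde b_y,B_{\hat F}\tilde g\rangle .
\end{equation}
The estimator $\hat\Delta(y)$ is the average of \eqref{eq:Psi} and its version
with the halves interchanged.

For the link, let $\tilde\Gamma$ be $\Gamma$ with $\tilde g_1$ in place of
$\Lambda_1^{-1}$. Define $\tilde b_u$ by \eqref{eq:balance} with the
functional
\begin{equation}\label{eq:elllink}
 \tilde\ell_u(g)=\frac{g_1(u)-g_1(u_0)-\tilde\Gamma(u)\,[g_1(u_1)-g_1(u_0)]}
 {\tilde g_1(u_1)-\tilde g_1(u_0)} .
\end{equation}
Then $\hat\Gamma(u)$ is the average of
$\tilde\Gamma(u)-\langle\tilde b_u,B_{\hat F}\tilde g\rangle$ over the two
assignments of the halves.

\subsection{Inference: Supremum Test and Confidence Band}

Critical values are obtained as follows. The programs \eqref{eq:pilot} and
\eqref{eq:balance} are not solved again.
\begin{enumerate}
\item Give every observation an independent weight $W_j$, equal to $0$ or $2$
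with probability $1/2$ each.
\item Insert the weights into both sums in \eqref{eq:kernel}, and repeat
Step~3 with these estimates in place of $\hat F$. Call the result
$\hat\Delta^*$.
\item Let $\hat c_{1-\alpha}$ be the $(1-\alpha)$-quantile, given the data, of
$\sqrt n\sup_{\calY_0}|\hat\Delta^*-\hat\Delta|$, where $n$ is the total
sample size.
\end{enumerate}
The confidence band is $\hat\Delta(y)\pm\hat c_{1-\alpha}/\sqrt n$. The
supremum test rejects $H_0:\Delta\equiv0$ if
$\sqrt n\sup_{\calY_0}|\hat\Delta|>\hat c_{1-\alpha}$. If a further
pre-treatment period is available, shifting all dates back by one turns this
into a pre-trend test.

%% ---------------------------------------------------------------
\section{Identification and Asymptotic Theory}
%% ---------------------------------------------------------------

The proofs are in the Appendix. A link can be learned only at values that
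occur before the treatment, which is the reason for the next condition.

\begin{assumption}[Overlap]\label{ass:overlap}
For each $i$, the set $U_i=\bigcup_{t\le T_0}F_{it}(\calZ_1)$ is an interval
containing $F^0_{iT}(\calZ_0)$.
\end{assumption}

If the model holds for all $y\in\R$, this is satisfied once the $y$-range of
$\calZ_1$ is wide enough. It is a condition on each group separately. The
vector $(F^0_{iT}(z))_i$ need not have occurred before the treatment.

Collect the pre-treatment factors in a map $\varphi:\calZ\to\R^q$, the
\emph{factor surface}:
\[
 \varphi=f_1\quad\text{if }T_0=1,\qquad
 \varphi=(a_1,\dots,a_{J+1},f_1,f_2)\quad\text{if }T_0=2 .
\]
List the pre-treatment indices as $\eta_c=m_c'\varphi$, $c=1,\dots,N$. If
$T_0=2$, the $m_c$ are the $N=2(J+1)$ vectors $(e_i,\mu_i,0)$ and
$(e_i,0,\mu_i)$, with $e_i$ the unit vectors. If $T_0=1$, proportional
loadings differ by a positive factor, which we absorb into the link, and the
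$m_c$ are the distinct loadings. In both cases the $m_c$ are pairwise linearly
independent.

Put $k=N^q$. For polynomials $p=(p_1,\dots,p_N)$ in one variable write
$G_p(v)=\sum_cp_c(m_c'v)$, $v\in\R^q$. A point $z$ is called \emph{rich} if
\begin{itemize}
\item[(R1)] the gradients $\nabla\eta_c(z)$ are pairwise linearly independent,
and
\item[(R2)] whenever $\deg p_c\le k$ for all $c$ and all derivatives of
$G_p\circ\varphi$ of orders $0,\dots,k$ vanish at $z$, we have $G_p\equiv0$ on
$\R^q$.
\end{itemize}

\begin{assumption}[Richness]\label{ass:rich}
For $\calW\in\{\calZ,\calZ_1\}$, every non-empty level set
$\{z\in\calW:\eta_c(z)=u\}$ contains a rich point.
\end{assumption}

\begin{remark}
For linear $p_c$, (R2) is a local form of the usual SC requirement that
weights which fit the pre-treatment data also fit the loadings. If the
Jacobian of $\varphi$ has rank $q$ at $z$, then $z$ is rich. This is the case
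in the simulation design of \citet{Wied26}, but it requires $d\ge q-1$.
Theorem~\ref{thm:generic} shows that $d=1$ suffices for every $q$.
\end{remark}

Statements about the link itself use the additional condition
\begin{equation}\tag{L}
 T_0=2,\quad\text{or the matrices }\mu_i\mu_i',\ i=1,\dots,J+1,
 \text{ are linearly independent.}
\end{equation}

\begin{theorem}[Identification]\label{thm:id}
Let Assumptions~\ref{ass:model}--\ref{ass:rich} hold, and let $g$ be any tuple
of continuous functions with $g_1$ strictly increasing and $Ag=0$ on $\calZ$.

\textup{(a)} $F^0_{1T}=\Phi(g,F)$ on $\calZ_0$. Hence every structure that
satisfies Assumption~\ref{ass:model} and generates the same observed
distributions has the same counterfactual on $\calZ_0$, whatever its number of
factors and whether or not it is rich.

\textup{(b)} Under \textup{(L)}, $g_i$ is an affine function of
$\Lambda_i^{-1}$ on $U_i$ for each $i$. In particular, $\Gamma$ is identified.
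\end{theorem}

\begin{theorem}[Almost every factor surface is rich]\label{thm:generic}
Fix any $d,J,r\ge1$ and any structure satisfying Assumptions~\ref{ass:model}
and~\ref{ass:overlap}. Let $\Pi$ be the space of polynomial maps
$\R^{1+d}\to\R^q$ of degree at most $2k+1$.

\textup{(a)} For Lebesgue-almost every $\pi$ in a neighbourhood of $0$ in
$\Pi$, the structure with $\varphi+\pi$ in place of $\varphi$ satisfies
Assumptions~\ref{ass:model}--\ref{ass:rich}.

\textup{(b)} If $\partial_{x_1}\eta_c\ne0$ on $\overline\calZ$ for all $c$,
the same holds when $\Pi$ is the space of maps $\pi_0(y)+x_1\pi_1(y)$ with
polynomials $\pi_0,\pi_1$ of degree at most $2k+1$.
\end{theorem}

Part (a) is ``almost every'' in the sense of \citet{HSY92}. It holds for each
fixed choice of links and loadings. By part (b), the conclusion persists
within the class of DR indices $x'\theta_{it}(y)$ with an intercept, provided
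that one covariate is relevant at all thresholds.

\begin{assumption}[Sampling]\label{ass:sampling}
The cells contain mutually independent i.i.d.\ samples of sizes $n_{it}$, with
$n_{it}/n\to r_{it}>0$. Near $\overline\calX$ the covariates have smooth
positive densities $\nu_{it}$. The observed $F_{1T}$ is smooth with values in
$(0,1)$.
\end{assumption}

\begin{assumption}[Tuning]\label{ass:tuning}
The kernel $\kappa$ is Lipschitz, compactly supported and of order $s$. With
$\varepsilon_n=(\log n/(nh^{d+1}))^{1/2}+h^s$, we have $nh^{2s}\to0$,
$\varepsilon_n=o(\delta_n)$ and $\delta_n=O(n^{-3/7})$.
\end{assumption}

For example, one may take $\delta_n=n^{-3/7}$ and $h=n^{-\theta}$ with
$1/(2s)<\theta<1/(7d+7)$.

\begin{theorem}[Asymptotic distribution of the treatment effect and the link]
\label{thm:main}
Under Assumptions~\ref{ass:model}--\ref{ass:tuning}:

\textup{(a)} $\sup_{\calZ_0}|\tilde F^0_{1T}-F^0_{1T}|=o_p(\delta_n)$.

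\textup{(b)} $\sqrt n(\hat\Delta-\Delta)\wto Z$ in $C(\calY_0)$, where $Z$ is
a centred Gaussian process with positive variances and
\[
 \Cov(Z(y),Z(y'))=\sum_{i,t}r_{it}^{-1}\,\E\bigl[\psi_{it,y}\,\psi_{it,y'}\bigr].
\]
The influence functions $\psi_{it,y}$ are given by \eqref{eq:psi} and
\eqref{eq:deriv}.

\textup{(c)} For $\alpha\in(0,1)$,
$P\bigl(\sqrt n\sup_{\calY_0}|\hat\Delta-\Delta|\le\hat c_{1-\alpha}\bigr)
\to1-\alpha$. The supremum test has asymptotic level $\alpha$ and is consistent
against every $\Delta\not\equiv0$.

\textup{(d)} Under \textup{(L)}, $\sqrt n(\hat\Gamma-\Gamma)$ converges weakly
in $C[u_0,u_1]$ to a centred Gaussian process.
\end{theorem}

\begin{remark}
Parts (a)--(c) need neither (L) nor unique weights. They cover a large donor
pool driven by few factors, where the Gram matrix of the donors' indices is
singular. With a kernel of sufficiently high order, the rate in (a) can be
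made $n^{-1/2+\epsilon}$ for any $\epsilon>0$. Projecting the band in (c)
gives a confidence interval for $\int_{\calY_0}\Delta^2$ with asymptotic
coverage at least $1-\alpha$, whether or not the effect is zero.
\end{remark}

\subsection{Imperfect Factor Structure}

An argument that uses derivatives of high order could be fragile. The next
result shows that only one derivative of the input matters. Put
$\|F\|_{1,\infty}=\max_{i,t}\sup_\calZ(|F_{it}|+|\partial_yF_{it}|)$.

\begin{theorem}[Lipschitz stability]\label{thm:stable}
Under Assumptions~\ref{ass:model}--\ref{ass:rich} there is a constant $C$ with
the following property. Let $0<\delta\le1$, and let $\tilde F$ be any
collection of measurable $[0,1]$-valued functions, continuously differentiable
in $y$, with $\|\tilde F-F\|_{1,\infty}\le\delta$. Then the solution of
\eqref{eq:pilot} satisfies
$\sup_{\calZ_0}|\tilde F^0_{1T}-F^0_{1T}|\le C\delta$.
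\end{theorem}

In particular, suppose that cell-specific shocks move all untreated
distributions away from a rich factor structure by at most $\delta$ in this
norm. Then the population version of \eqref{eq:pilot} misses the true
counterfactual by at most $(C+1)\delta$.

%% ---------------------------------------------------------------
\section{Conclusion}
%% ---------------------------------------------------------------

A continuous covariate allows the data to determine the scale on which donors
should be combined. For almost every factor surface, SC for conditional
distributions needs no known link, no common link, no linear index and no
unique weights, and covariate-averaged effects are still estimated at the
parametric rate.

The results have limits. The links must be stable over time and across $x$.
Unlike \citet{Wied26}, we exclude mass points inside the window. The limit
theory is pointwise in the data generating process and has no cell-level
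shocks. The constants depend on the structure and may be large when the groups
have nearly the same quantile curves. We do not claim that the estimator is
efficient or that the smoothness conditions are minimal. Efficiency, inference
under weak richness and purely discrete covariates are left open here.

%% ---------------------------------------------------------------
\appendix
\section{Technical Lemmas}
%% ---------------------------------------------------------------

Constants $C$ may change from line to line. They depend on the structure, the
windows, $\omega$ and the kernel, but not on $g$ or $n$. Let
\[
 S=\Bigl\{\beta=(\beta_{cl})_{c\le N,\ 0\le l\le k}:\
 \sum_{c,l}\beta_{cl}(m_c'v)^l\equiv0\text{ on }\R^q\Bigr\}.
\]
Let $L(z)$ be the matrix that maps $\beta$ to the derivatives of orders
$0,\dots,k$, at $\bar z=z$, of
$\bar z\mapsto\sum_{c,l}\beta_{cl}(\eta_c(\bar z)-\eta_c(z))^l$. We always
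have $S\subset\ker L(z)$. Expanding each $p_c$ around $\eta_c(z)$ shows that
(R2) is equivalent to $\ker L(z)=S$. If $N=1$, then $S=\{0\}$, and every point
is rich because $\partial_y\eta_1>0$.

Let $\xi(z)$ be the vector of derivatives of $\varphi$ of orders $1,\dots,k$
with respect to $(y,x_1)$.

\begin{lemma}[Richness is an algebraic condition]\label{lem:jet}
Let $N\ge2$.

\textup{(a)} Every $\beta\in S$ has $\beta_{cl}=0$ for all $l\ge N-1$.

\textup{(b)} There is a homogeneous polynomial $P$, depending only on the
$m_c$, such that $z$ is rich whenever $P(\xi(z))\ne0$. Moreover,
$P(\xi^\circ)\neq0$ for the derivative vector $\xi^\circ$ of a map that is
affine in $x_1$.
\end{lemma}

\textit{Proof.} By pairwise independence we can choose $v_0,v_1\in\R^q$ such
that all $m_c'v_0\ne0$ and the numbers $t_c=m_c'v_1/m_c'v_0$ are distinct.
These two vectors are linearly independent. Complete them to a basis
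$v_0,\dots,v_{q-1}$, and consider at the origin the surface
\[
 \varphi^\circ(y,x_1)=x_1v_0+yv_1+y^Nv_2+y^{N^2}v_3+\dots+y^{N^{q-2}}v_{q-1}.
\]
Let $\beta$ lie in the kernel of its matrix $L$. Split
$\sum\beta_{cl}(m_c'v)^l=G_-(v)+G_+(v)$ into the terms with $l\le N-2$ and
those with $l\ge N-1$.

Suppose that $\beta_{cl}\ne0$ for some $c$ and some $l\ge N-1$, and take the
smallest such $l$. The homogeneous part of degree $l$ of
$G_+\circ\varphi^\circ$ is
\begin{equation}\label{eq:lead}
 \sum_c\beta_{cl}(m_c'v_0)^l(x_1+t_cy)^l .
\end{equation}
Since $l\le k$, it must cancel the part of degree $l$ of
$G_-\circ\varphi^\circ$. As $\deg G_-\le N-2$, every monomial of
$G_-\circ\varphi^\circ$ of degree at least $N-1$ involves one of the
coordinates along $v_2,\dots,v_{q-1}$. It is therefore divisible by $y^N$. So
the coefficients of $x_1^{l-j}y^j$ in \eqref{eq:lead} vanish for
$j=0,\dots,N-1$, that is,
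\[
 \sum_c\beta_{cl}(m_c'v_0)^l\,t_c^{\,j}=0,\qquad j=0,\dots,N-1 .
\]
This Vandermonde system forces $\beta_{cl}=0$ for all $c$, a contradiction.
Since $S\subset\ker L$, this proves (a).

It follows that $G_-\circ\varphi^\circ$, a polynomial of degree at most $k$,
vanishes to order $k$ and hence identically. All exponents in $G_-$ are
smaller than $N$. By uniqueness of expansions in base $N$, distinct monomials
in the coordinates of $v$ become distinct monomials in $(y,x_1)$. Thus
$G_-\equiv0$, and $\ker L=S$ for $\varphi^\circ$.

For a general surface, the rows of $L(z)$ that belong to derivatives in
$(y,x_1)$ are polynomials in $\xi(z)$, and column $(c,l)$ is homogeneous of
degree $l$. Choose a minor of these rows, of order $\operatorname{codim}S$,
that is non-zero for $\varphi^\circ$. Let $P$ be its product with all
Jacobians $\partial(\eta_c,\eta_{c'})/\partial(y,x_1)$, $c<c'$. Then $P$ is
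homogeneous and non-zero for $\varphi^\circ$, and $P\ne0$ implies (R1) and
$\ker L=S$. \qed

For a compact set $K\subset\R$ define the weak seminorm
\[
 [\gamma]_K=\sup\Bigl\{\Bigl|\int\gamma\sigma\Bigr|:\ \sigma\in C^\infty(\R),\
 \operatorname{supp}\sigma\subset K,\ \|\sigma\|_{C^k}\le1\Bigr\}.
\]

\begin{lemma}[Local inversion]\label{lem:local}
Let Assumptions~\ref{ass:model} and~\ref{ass:rich} hold. Fix
$\calW\in\{\calZ,\calZ_1\}$, an index $c$ and a point of $\eta_c(\calW)$.
There are an open interval $O$ around this point, compact sets
$K_{c'}\subset\eta_{c'}(\calW)$ and a constant $C$ such that the following
holds for all functions $\gamma_1,\dots,\gamma_N$, with
$R=\sum_{c'}\gamma_{c'}\circ\eta_{c'}$.

\textup{(a)} If the $\gamma_{c'}$ are continuous and $\tau\in C_c^\infty(O)$,
then $\bigl|\int\gamma_c\,\tau^{(N-1)}\bigr|\le C\|\tau\|_{C^k}\|R\|_\calW$.

\textup{(b)} If the $\gamma_{c'}$ are $C^1$, then
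$\|\gamma_c'\|_{L^2(O)}\le
C\bigl(\|\partial_yR\|_\calW+\sum_{c'}[\gamma_{c'}]_{K_{c'}}\bigr)$.
\end{lemma}

\textit{Proof.} Take a rich point $z_0\in\calW$ on the level set in question.
Since $\partial_y\eta_c>0$, we may use $(u,x)=(\eta_c(z),x)$ as coordinates
near $z_0$. We work on a small box $O\times O'$ in these coordinates, with
closure in $\calW$. Let $\chi\in C_c^\infty(O')$ have integral one, and let
$K_{c'}$ be the image of the closed box under $\eta_{c'}$.

(a) First let the $\gamma_{c'}$ be smooth, and put
$\beta_{c'l}(z)=\gamma_{c'}^{(l)}(\eta_{c'}(z))/l!$. The derivatives of $R$ of
order at most $k$ at $z$ are $L(z)\beta(z)$. The matrix $L(z)$ vanishes on
$S$. It is injective on $S^\perp$ at $z_0$, so its restriction to $S^\perp$
has a smooth left inverse near $z_0$. The coordinate $\beta_{c,N-1}$ vanishes
on $S$, by Lemma~\ref{lem:jet}(a) if $N\ge2$ and trivially if $N=1$. Hence
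there are smooth functions $\lambda_\alpha$, independent of the
$\gamma_{c'}$, with
\[
 \gamma_c^{(N-1)}(u)=\sum_{|\alpha|\le k}\lambda_\alpha(u,x)\,
 \partial^\alpha R(u,x)\quad\text{on }O\times O'.
\]
Multiply by $\tau(u)\chi(x)$, integrate both sides by parts and apply the
Cauchy--Schwarz inequality. This gives (a) for smooth functions. The
continuous case follows by uniform approximation.

(b) In the new coordinates,
$\gamma_c'(u)=\partial_uR-\sum_{c'\ne c}\gamma_{c'}'(\eta_{c'})\,
\partial_u\eta_{c'}$, where $\partial_uR=\partial_yR/\partial_y\eta_c$.
Integrate against $\chi(x)$. The first term has $L^2(O)$ norm at most
$C\|\partial_yR\|_\calW$. By (R1), for every $c'\ne c$ some derivative
$\partial_{x_j}\eta_{c'}$, taken at fixed $u$, does not vanish on the closed
box if the box is small enough. Thus
\[
 \int\gamma_{c'}'(\eta_{c'})\,\partial_u\eta_{c'}\,\chi\,dx
 =-\int\gamma_{c'}(\eta_{c'})\,
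 \partial_{x_j}\Bigl(\frac{\chi\,\partial_u\eta_{c'}}
 {\partial_{x_j}\eta_{c'}}\Bigr)dx
 =\int\gamma_{c'}(v)\,\sigma_u(v)\,dv,
\]
where the last step substitutes $v=\eta_{c'}$ for $x_j$. The functions
$\sigma_u$ are smooth, supported in $K_{c'}$ and bounded in $C^k$ uniformly in
$u$. This proves (b). \qed

We next pass from $g$ to the scale of the indices. Arrange the indices $c$ in
\emph{blocks} $j(c)$, with signs $s_c$, as follows.
\begin{itemize}
\item If $T_0=2$, block $i$ consists of $\eta_{i1}$ with sign $-1$ and
$\eta_{i2}$ with sign $+1$. Put $\gamma_i=g_i\circ\Lambda_i$ and
$\varphi_T=(a_1,\dots,a_{J+1},f_2,f_3)$.
\item If $T_0=1$, each index is its own block, with sign $+1$. Put
$\gamma_j=\sum_{i:\mu_i=m_j}g_i\circ\Lambda_i$ and $\varphi_T=f_2$.
\end{itemize}
Then
\begin{equation}\label{eq:blocks}
 Ag=\sum_cs_c\gamma_{j(c)}(m_c'\varphi),\qquad
 R_Tg=\sum_cs_c\gamma_{j(c)}(m_c'\varphi_T).
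\end{equation}
For $\calW\in\{\calZ,\calZ_1\}$, Assumption~\ref{ass:overlap} implies that
$I_j=\bigcup_{j(c)=j}\eta_c(\calW)$ is an open interval. It contains
$m_c'\varphi_T(\calZ_0)$ for all $c$ in block $j$. If $p$ consists of one
polynomial per block, $G_p(v)$ means $\sum_cs_cp_{j(c)}(m_c'v)$. We note that
\begin{equation}\label{eq:affine}
 \text{under (L), } G_p\equiv0 \text{ implies that all } p_j
 \text{ are affine.}
\end{equation}
For $T_0=2$, differentiation in the coordinate $a_i$ gives
$p_i'(a_i+\mu_i'v_2)=p_i'(a_i+\mu_i'v_1)$ for all $a_i,v_1,v_2$, so $p_i'$ is
constant. For $T_0=1$, (L) implies that the loadings are distinct, and the
Hessian of $G_p$ is $\sum_ip_i''(\mu_i'v)\mu_i\mu_i'$.

\begin{lemma}[Approximate relations are close to exact ones]\label{lem:korn}
Let Assumptions~\ref{ass:model}--\ref{ass:rich} hold and let
$\calW\in\{\calZ,\calZ_1\}$. There is a bounded linear map
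$E_\calW:H^4\to H^4$ such that, for all $g\in H^4$,
\[
 \|E_\calW g\|_{H^1}\le C\|Bg\|_\calW,\qquad
 R_T(g-E_\calW g)=0\ \text{ on }\calZ_0 .
\]
In addition, $A(g-E_\calZ g)=0$ on $\calZ_1$. Under \textup{(L)}, the first
component of $g-E_\calW g$ is an affine function of $\Lambda_1^{-1}$ on
$[u_0,u_1]$.
\end{lemma}

\textit{Proof.} Choose non-degenerate compact intervals $K_j\subset I_j$ that
contain $m_c'\varphi_T(\calZ_0)$ for $c$ in block $j$. If $\calW=\calZ$, let
them also contain $\eta_c(\overline{\calZ_1})$. Under (L), let the interval of
the treated group contain $\Lambda_1^{-1}([u_0,u_1])$.

Cover each $K_j$ by finitely many intervals $O$ from Lemma~\ref{lem:local}.
Fix a closed ball in $\calW$ centred at a rich point. Let $K_j'\subset I_j$ be
a compact interval containing $K_j$ and, for all $c$ in block $j$, the image of
the ball under $\eta_c$ and all sets $K_c$ produced by the finite covers. By a
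partition of unity, Lemma~\ref{lem:local}(a) gives
\begin{equation}\label{eq:weak}
 \Bigl|\int\gamma_j\,\tau^{(N-1)}\Bigr|\le C\|\tau\|_{C^k}\|Ag\|_\calW
 \quad\text{for smooth $\tau$ supported in }K_j'.
\end{equation}

\emph{Step 1: $\gamma_j$ is weakly close to a polynomial.} Fix a non-zero
smooth $\chi_j\ge0$ supported in $K_j$. Let $p_j$ be the orthogonal projection
of $\gamma_j$, in $L^2(\chi_j\,du)$, on the polynomials of degree at most
$N-2$. (If $N=1$, this space is $\{0\}$.) Let $\sigma$ be smooth and supported
in $K_j'$. There is a unique polynomial $p_\sigma$ of degree at most $N-2$
such that the moments of $\sigma-\chi_jp_\sigma$ of orders $0,\dots,N-2$
vanish. Integrating $N-1$ times, we get
$\sigma-\chi_jp_\sigma=\tau^{(N-1)}$, with $\tau$ supported in $K_j'$ and
$\|\tau\|_{C^k}\le C\|\sigma\|_{C^k}$. Therefore
$\int(\gamma_j-p_j)\sigma=\int(\gamma_j-p_j)\tau^{(N-1)}
=\int\gamma_j\tau^{(N-1)}$, and \eqref{eq:weak} yields
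\begin{equation}\label{eq:poly}
 [\gamma_j-p_j]_{K_j'}\le C\|Ag\|_\calW .
\end{equation}

\emph{Step 2: The polynomials are close to an identity.} Let $\chi\ge0$ be
smooth, supported in the ball and positive at its centre. Put
$|p|_*^2=\int(G_p\circ\varphi)^2\chi$. By (R2), this seminorm on a
finite-dimensional space vanishes exactly on $\{p:G_p\equiv0\}$. Let $p^*$ be
the Euclidean projection of the coefficient vector $p$ on this subspace. By
equivalence of norms, both $|p-p^*|$ and $\|(G_p\circ\varphi)\chi\|_{C^k}$ are
at most $C|p|_*$. By \eqref{eq:blocks},
\[
 |p|_*^2=\int(Ag)(G_p\circ\varphi)\chi
 -\sum_cs_c\int(\gamma_{j(c)}-p_{j(c)})(\eta_c)\,(G_p\circ\varphi)\chi .
\]
In the $c$-th integral substitute $\eta_c$ for $y$, integrate out $x$ and use
\eqref{eq:poly}. This gives $|p|_*^2\le C\|Ag\|_\calW|p|_*$. Consequently
\eqref{eq:poly} also holds with $p^*$ in place of $p$.

\emph{Step 3: From the weak to the strong norm.} Since $G_{p^*}\equiv0$,
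replacing $\gamma$ by $\gamma-p^*$ does not change $Ag$.
Lemma~\ref{lem:local}(b) therefore gives
$\|(\gamma_j-p_j^*)'\|_{L^2(K_j)}\le C\|Bg\|_\calW$. By Step~2 the same bound
holds for $|\int(\gamma_j-p^*_j)\chi_j|$. Poincar\'e's inequality gives
$\|\gamma_j-p^*_j\|_{W^{1,2}(K_j)}\le C\|Bg\|_\calW$.

\emph{Step 4: Definition of $E_\calW$.} For each block $j$ select one group
$i$ belonging to it. Let $(E_\calW g)_i$ be the extension of
$(\gamma_j-p_j^*)\circ\Lambda_i^{-1}$ from $\Lambda_i(K_j)$ to $[0,1]$, using
a fixed linear extension operator that is bounded in both $W^{1,2}$ and
$W^{4,2}$. Set all other components to zero. The map $g\mapsto p^*$ is linear
and bounded, so $E_\calW$ is bounded on $H^4$. Step~3 gives the $H^1$ bound.
The block functions of $g-E_\calW g$ equal $p_j^*$ on $K_j$. The remaining
claims now follow from $G_{p^*}\equiv0$, \eqref{eq:blocks} and
\eqref{eq:affine}. \qed

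The last lemma concerns one half of one cell, so we drop the subscripts $it$.
Let $\Pn$ be the empirical measure of this half. Let $\hat F$ be the estimator
\eqref{eq:kernel} with weights $W$, which are either all one or the bootstrap
weights. For $\zeta=(\zeta_0,\zeta_1)\in L^2(\calZ_1)^2$, extended by zero,
define
\begin{equation}\label{eq:psi}
 \psi[\zeta](Y,X)=\frac{\zeta_1(Y,X)
 +\int\bigl\{\zeta_0(y,X)\bigl(\mathbf 1\{Y\le y\}-F(y,X)\bigr)
 -\zeta_1(y,X)\,\partial_yF(y,X)\bigr\}dy}{\nu(X)} ,
\end{equation}
with the value zero if $X\notin\calX$. This function has mean zero given $X$.

\begin{lemma}[First stage]\label{lem:first}
Let Assumptions~\ref{ass:model}, \ref{ass:sampling} and~\ref{ass:tuning} hold.

\textup{(a)} $\|\hat F-F\|_{1,\infty}=O_p(\varepsilon_n)$.

\textup{(b)} Let $\tilde\zeta_v\in L^2(\calZ_1)^2$, with $v$ in a compact
interval, be independent of the half sample and its weights. Suppose that
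$\|\tilde\zeta_v-\tilde\zeta_{v'}\|\le C|v-v'|^{1/2}$ for all $v,v'$ with
probability tending to one. Suppose also that each $\tilde\zeta_v$ converges
in probability to a non-random $\zeta_v$. Then the process
$v\mapsto\sqrt n\langle\tilde\zeta_v,D(\hat F-F)\rangle$ is asymptotically
tight for the supremum norm. For each $v$ it equals
$\sqrt n\,\Pn(W\psi[\zeta_v])+o_p(1)$.
\end{lemma}

\textit{Proof.} (a) Write $\hat F=\hat M/\hat\nu$, with numerator and
denominator normalised as sample means. Their expectations are the
convolutions of $F\nu$ and $\nu$ with product kernels of order $s$. Hence
$\hat M$, $\partial_y\hat M$ and $\hat\nu$ have biases $O(h^s)$, uniformly on
$\calZ$. Their summands have suprema and variances $O(h^{-d-1})$, and Lipschitz
constants in $z$ that grow at most polynomially in $n$. Bernstein's inequality
on a grid of polynomial size bounds the centred terms uniformly by
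$O_p((\log n/(nh^{d+1}))^{1/2})$. As $\nu$ is bounded away from zero, (a)
follows.

(b) By the same bounds, $\hat F-F=(\hat M-F\hat\nu)/\hat\nu$ differs from
$\{\hat M-F\hat\nu-\E(\hat M-F\hat\nu)\}/\nu$ by
$O_p(\varepsilon_n^2+h^s)=o_p(n^{-1/2})$ in $\|\cdot\|_{1,\infty}$. So,
uniformly over bounded sets of $\zeta$,
$\langle\zeta,D(\hat F-F)\rangle=(\Pn-\E)(W\psi_h[\zeta])+o_p(n^{-1/2})$,
where
\[
 \psi_h[\zeta]=\int\Bigl\{\zeta_0(z)\Bigl[\bar\kappa\Bigl(\frac{y-Y}h\Bigr)-F(z)\Bigr]
 +\zeta_1(z)\bigl[\kappa_h(y-Y)-\partial_yF(z)\bigr]\Bigr\}
 \frac{\kappa_h(x-X)}{\nu(x)}\,dz .
\]
The term containing $\kappa_h(y-Y)$ is a convolution of $\zeta_1/\nu$ in $z$.
The other terms are bounded by a constant times a convolution in $x$ of
$\int(|\zeta_0|+|\zeta_1|)dy$ with $|\kappa_h|$. The densities of $(Y,X)$ near
$\overline\calZ$ and of $X$ near $\overline\calX$ are bounded. Young's
inequality therefore gives
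\[
 \E\,\psi_h[\zeta]^2\le C\|\zeta\|^2,\qquad
 \sup\psi_h[\zeta]^2\le Ch^{-d-1}\|\zeta\|^2 .
\]
For continuous compactly supported $\zeta$, bounded convergence shows that
$\psi_h[\zeta]\to\psi[\zeta]$ in mean square. The first bound, which also
holds for $\psi[\zeta]$, extends this to all $\zeta$. Conditioning on
$\tilde\zeta$ and applying Chebyshev's inequality gives the expansion for
fixed $v$. Finally,
\[
 \E\bigl|\sqrt n(\Pn-\E)(W\psi_h[\zeta])\bigr|^4
 \le C\|\zeta\|^4\Bigl(1+\frac1{nh^{d+1}}\Bigr)\le C\|\zeta\|^4 .
\]
Apply this conditionally to $\zeta=\tilde\zeta_v-\tilde\zeta_{v'}$. On the
event where the H\"older bound holds, the increments have fourth moments at
most $C|v-v'|^2$. Together with tightness at one point, this implies tightness
\citep[Theorem~12.3]{Bil68}. \qed

%% ---------------------------------------------------------------
\section{Proofs}
%% ---------------------------------------------------------------

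\textit{Proof of Theorem~\ref{thm:id}.} Take $\calW=\calZ$. By
\eqref{eq:blocks} and Lemma~\ref{lem:local}(a), the distributional derivative
$\gamma_j^{(N-1)}$ vanishes near every point of the interval $I_j$. Hence
$\gamma_j$ equals a polynomial $p_j$ of degree at most $N-2$ on $I_j$. Now
$G_p\circ\varphi=Ag=0$ on $\calZ$, and (R2) at any rich point gives
$G_p\equiv0$. Therefore $R_Tg=G_p\circ\varphi_T=0$ on $\calZ_0$, which means
$F^0_{1T}=\Phi(g,F)$.

A second structure with the same observed distributions supplies a tuple
\eqref{eq:true}. This tuple satisfies $Ag=0$, and the counterfactual of that
structure is $\Phi(g,F)$. This completes (a). Part (b) follows from
\eqref{eq:affine}. \qed

\textit{Proof of Theorem~\ref{thm:generic}.} Assumptions~\ref{ass:model}
and~\ref{ass:overlap} persist for small $\pi$, by compactness and the
intermediate value theorem. So does the condition in (b). We may assume
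$N\ge2$. Write $\xi_\pi$ and $\eta_{c,\pi}$ for the derivative vector and the
indices of $\varphi+\pi$.

Let $V$ be the linear space of derivative vectors, at a point, of elements of
$\Pi$. In (a) it contains all vectors. In (b) it consists of those whose
entries of order two or more in $x_1$ vanish. In both cases $\xi^\circ\in V$.
By homogeneity, $t\mapsto P(\xi+t\xi^\circ)$ has leading coefficient
$P(\xi^\circ)\ne0$. So $P$ does not vanish identically on any translate of
$V$. If $P(\xi)=0$, there is consequently a partial derivative $Q$ of $P$
along $V$, possibly of order zero, with $Q(\xi)=0$ and $\nabla_VQ(\xi)\ne0$.
Only finitely many $Q$ occur.

Fix $c$ and two distinct points $x,\bar x\in\calX$ that differ only in the
first coordinate. Call $(y,\bar y,\pi)$ \emph{bad} if $z=(y,x)$ and
$\bar z=(\bar y,\bar x)$ lie on the same level set of $\eta_{c,\pi}$ and
neither is rich. In case (b) this forces $y\ne\bar y$. For some pair
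$(Q,\bar Q)$, a bad triple solves
\begin{equation}\label{eq:bad}
 Q(\xi_\pi(z))=0,\qquad \bar Q(\xi_\pi(\bar z))=0,\qquad
 m_c'\bigl[(\varphi+\pi)(z)-(\varphi+\pi)(\bar z)\bigr]=0,
\end{equation}
with both gradients along $V$ non-zero.

By two-point Hermite interpolation in degree $2k+1$, the values of $\pi$ at $z$
and $\bar z$ and its two derivative vectors in $V$ can be prescribed
independently. In case (b), apply this to $\pi_0$ and $\pi_1$ at
$y\neq\bar y$. The three equations \eqref{eq:bad} thus have linearly
independent gradients in $\pi$. The bad triples therefore lie in finitely many
submanifolds of dimension $(2+\dim\Pi)-3$. Their projections on $\Pi$ are
Lebesgue null sets.

Discard these null sets for all $c$ and all such pairs $x,\bar x$ with rational
coordinates. For any remaining $\pi$, a level set of $\eta_{c,\pi}$ in $\calW$
is the graph of a function of $x$ over an open set. If it is non-empty, this
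open set contains one of the rational pairs. At least one of the two
corresponding points is rich. \qed

\textit{Proof of Theorem~\ref{thm:stable}.} There is a $g^\dagger\in\calG$
with $Bg^\dagger=0$ on $\calZ$. To obtain it, restrict \eqref{eq:true} to a
compact interval containing all pre-treatment ranges, multiply by a large
constant, and extend smoothly to $[0,1]$ while keeping
$(g^\dagger_1)'\ge1$. Since $H^4$ embeds in $C^3$,
\begin{equation}\label{eq:pert}
 \|(B_{\tilde F}-B)g\|_\calZ\le C\|\tilde F-F\|_{1,\infty}\|g\|_{H^4}.
\end{equation}
Comparing $\tilde g$ with $g^\dagger$ in \eqref{eq:pilot} gives
$\|\tilde g\|_{H^4}\le C$ and $\|B_{\tilde F}\tilde g\|_\calZ\le C\delta$.
Hence $\|B\tilde g\|_\calZ\le C\delta$. By Lemma~\ref{lem:korn},
$e=E_\calZ\tilde g$ satisfies $\|e\|_{H^1}\le C\delta$, and on $\calZ_0$
\begin{equation}\label{eq:exact}
 \Phi(\tilde g,F)=\tilde g_1^{-1}\bigl(\tilde g_1(F^0_{1T})-R_T\tilde g\bigr)
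 =\tilde g_1^{-1}\bigl(\tilde g_1(F^0_{1T})-R_Te\bigr).
\end{equation}
The function $\tilde g_1^{-1}$ is $1$-Lipschitz and $\tilde g$ is bounded in
$C^1$. Therefore
\begin{equation}\label{eq:lip}
 \sup_{\calZ_0}|\Phi(\tilde g,\tilde F)-F^0_{1T}|
 \le C\|e\|_{H^1}+C\|\tilde F-F\|_{1,\infty},
\end{equation}
which is at most $C\delta$. \qed

\textit{Proof of Theorem~\ref{thm:main}.} By Lemma~\ref{lem:first}(a), there
is a non-random sequence of order $o(\delta)$ that bounds
$\|\tilde F-F\|_{1,\infty}$ with probability tending to one. Steps 1--3 are
deterministic and hold along every sequence of inputs $\tilde F$ obeying this
bound. All $o$ and $O$ terms are uniform in $y\in\calY_0$. Write
$\tilde B=B_{\tilde F}$.

\emph{Step 1: The fitted links.} Let $g^\circ$ be the element of smallest
$H^4$ norm in the non-empty closed convex set
$\{g\in\calG:Bg=0\text{ on }\calZ\}$. By \eqref{eq:pilot} and \eqref{eq:pert},
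\begin{equation}\label{eq:basic}
 \|\tilde B\tilde g\|_\calZ^2+\delta^2\|\tilde g\|_{H^4}^2
 \le o(\delta^2)+\delta^2\|g^\circ\|_{H^4}^2 .
\end{equation}
So $\limsup\|\tilde g\|_{H^4}\le\|g^\circ\|_{H^4}$ and $B\tilde g\to0$. Every
weak limit point of $\tilde g$ thus lies in the convex set and has norm at
most $\|g^\circ\|_{H^4}$, so it equals $g^\circ$. Weak convergence and the
norm bound give $\tilde g\to g^\circ$ in $H^4$.

Inserting this into \eqref{eq:basic} and using \eqref{eq:pert} yields
$\|B\tilde g\|_\calZ=o(\delta)$. For $e=E_\calZ\tilde g$,
Lemma~\ref{lem:korn} and Sobolev interpolation give
\begin{equation}\label{eq:erate}
 \|e\|_{H^1}=o(\delta),\qquad
 \|e\|_{H^2}\le C\|e\|_{H^1}^{2/3}\|e\|_{H^4}^{1/3}=o(\delta^{2/3}).
\end{equation}
Part (a) now follows from \eqref{eq:lip}.

\emph{Step 2: The balancing weights.} In this step, $B$ and $\tilde B$ act
from $H^2$ to $L^2(\calZ_1)^2$. Derivatives of elements of $H^2$ are
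$1/2$-H\"older, so $\|\tilde B-B\|=o(\delta^{1/2})$. Define
\[
 \bar\ell_y(g)=\int_{\calX_0}\omega(x)\,
 \frac{(R_Tg)(y,x)}{\tilde g_1'(F^0_{1T}(y,x))}\,dx,
\]
and let $\ell_y$ be the same functional with $g^\circ$ in place of $\tilde g$.
These functionals have three properties.
\begin{itemize}
\item[(P1)] $\|\tilde\ell_y-\bar\ell_y\|_{-2}=o(\delta)$, and both functionals
are Lipschitz in $y$ for $\|\cdot\|_{-2}$, with bounded constants.
\item[(P2)] $\|\bar\ell_y\|_{-1}\le C$,
$\|\bar\ell_y-\bar\ell_{y'}\|_{-1}\le C|y-y'|^{1/2}$ and
$\|\bar\ell_y-\ell_y\|_{-1}\to0$.
\item[(P3)] $\bar\ell_y=\bar\ell_y\circ E_{\calZ_1}$ and
$\ell_y=\ell_y\circ E_{\calZ_1}$ on $H^4$.
\end{itemize}
Property (P1) follows from part (a), because elements of $H^2$ are Lipschitz,
$\tilde g_1'\ge1$, and $\tilde g''$ and $\partial_y\tilde F$ are bounded.
Property (P2) holds because elements of $H^1$ are $1/2$-H\"older and
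$\tilde g\to g^\circ$ in $C^3$. Property (P3) follows from
Lemma~\ref{lem:korn}.

Any functional with $\ell=\ell\circ E_{\calZ_1}$ satisfies
$|\ell(g)|\le C\|\ell\|_{-1}\|Bg\|_{\calZ_1}$ on $H^4$, and by density on
$H^2$. By the Riesz representation theorem, the equation $B^*b=\ell$ has a
solution. The solution of minimal norm is linear in $\ell$ and has norm at
most $C\|\ell\|_{-1}$. Let $\bar b_y$ and $b_y$ be these solutions for
$\bar\ell_y$ and $\ell_y$. By (P2),
\[
 \|\bar b_y\|\le C,\qquad \|\bar b_y-\bar b_{y'}\|\le C|y-y'|^{1/2},\qquad
 \bar b_y\to b_y .
\]
Write $\tilde\ell_y=\tilde B^*\bar b_y+\varrho_y$, where
$\varrho_y=(\tilde\ell_y-\bar\ell_y)+(B-\tilde B)^*\bar b_y$. By (P1), the
increments of $\tilde\ell_y-\bar\ell_y$ are bounded both by $o(\delta)$ and by
$C|y-y'|$, hence by the geometric mean of the two. Therefore
\[
 \|\varrho_y\|_{-2}=o(\delta^{1/2}),\qquad
 \|\varrho_y-\varrho_{y'}\|_{-2}\le o(\delta^{1/2})\,|y-y'|^{1/2}.
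\]
Identify $H^2$ with its dual. The solution of \eqref{eq:balance} is
$\tilde b_y=M\tilde\ell_y$, with $M=(\tilde B\tilde B^*+\delta)^{-1}\tilde B$.
The spectral theorem gives $\|M\tilde B^*\|\le1$ and $\|M\|\le\delta^{-1/2}$.
Hence
\begin{equation}\label{eq:holder}
 \|\tilde b_y\|\le\|\bar b_y\|+o(1),\qquad
 \|\tilde b_y-\tilde b_{y'}\|\le C|y-y'|^{1/2}.
\end{equation}
Comparing $\tilde b_y$ with $\bar b_y$ in \eqref{eq:balance} shows that
$\|\tilde\ell_y-\tilde B^*\tilde b_y\|_{-2}=O(\delta^{1/2})$. Consequently
\begin{equation}\label{eq:imbalance}
 \|\bar\ell_y-B^*\tilde b_y\|_{-2}=O(\delta^{1/2}).
\end{equation}
By \eqref{eq:holder} and \eqref{eq:imbalance}, every weak limit point of
$\tilde b_y$ solves $B^*b=\ell_y$ and has norm at most $\|b_y\|$. As in
Step~1, it follows that $\tilde b_y\to b_y$ in norm for each $y$.

\emph{Step 3: The bias.} Evaluate \eqref{eq:Psi} at the true $F$. The values
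of $F^0_{1T}$ on $\calZ_0$ stay away from $0$ and $1$. A Taylor expansion of
\eqref{eq:exact} therefore gives
$\Phi(\tilde g,F)=F^0_{1T}-R_Te/\tilde g_1'(F^0_{1T})+o(\delta^2)$. By
Lemma~\ref{lem:korn}, $B\tilde g=Be$ on $\calZ_1$. With \eqref{eq:erate} and
\eqref{eq:imbalance} we obtain
\begin{equation}\label{eq:bias}
 \Psi_y(F)-\Delta(y)=(\bar\ell_y-B^*\tilde b_y)(e)+o(\delta^2)
 =o(\delta^{7/6})=o(n^{-1/2}).
\end{equation}

\emph{Step 4: The stochastic term.} Put $\dot F=\hat F-F$. The tuple
$\tilde g$ is bounded in $C^3$ and $\tilde b_y$ is bounded in $L^2$. A Taylor
expansion and Lemma~\ref{lem:first}(a) show that $\Psi_y(\hat F)-\Psi_y(F)$
equals, up to $O_p(\varepsilon_n^2)=o_p(n^{-1/2})$ uniformly in $y$,
\begin{equation}\label{eq:deriv}
\begin{split}
 &\int_{\calX_0}\omega(x)\biggl[\dot F_{1T}
 +\frac{\sum_{i\ge2}g_i'(F_{iT})\dot F_{iT}
 -\rho\sum_{i\ge1}g_i'(F_{iT_0})\dot F_{iT_0}}
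 {g_1'(\Phi(g,F))}\biggr](y,x)\,dx\\
 &\quad-\Bigl\langle b,\ D\sum_{i\ge1}\bigl[g_i'(F_{iT_0})\dot F_{iT_0}
 -\rho\,g_i'(F_{i,T_0-1})\dot F_{i,T_0-1}\bigr]\Bigr\rangle,
\end{split}
\end{equation}
evaluated at $(g,b)=(\tilde g,\tilde b_y)$. If $(y_-,y_+)$ is the $y$-range of
$\calZ_1$, integration by parts gives
\[
 \dot F_{it}(y,x)=\int_{y_-}^{y_+}\Bigl\{\frac{\dot F_{it}(v,x)}{y_+-y_-}
 +\Bigl(\frac{v-y_-}{y_+-y_-}-\mathbf 1\{v>y\}\Bigr)
 \partial_v\dot F_{it}(v,x)\Bigr\}dv .
\]
With this identity and the product rule, \eqref{eq:deriv} takes the form
$\sum_{i,t}\langle\tilde\zeta_{it,y},D\dot F_{it}\rangle$. Let $\zeta_{it,y}$
be the coefficients obtained in the same way at $(g,b)=(g^\circ,b_y)$. Define
$\psi_{it,y}=\psi[\zeta_{it,y}]$ by \eqref{eq:psi} for cell $(i,t)$.

The multipliers of $\dot F$ in the first line of \eqref{eq:deriv} are bounded
and Lipschitz in $y$. The map $y\mapsto\mathbf 1\{\cdot>y\}$ is $1/2$-H\"older
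in $L^2$. Together with \eqref{eq:holder}, this shows that
$\tilde\zeta_{it,y}$ is $1/2$-H\"older in $y$ with a bounded constant. By
Steps 1 and 2 it converges to $\zeta_{it,y}$, and it depends only on the other
half of the data. So Lemma~\ref{lem:first}(b) applies.

Combine this with \eqref{eq:bias} and average over the two assignments of the
halves. We find that $\sqrt n(\hat\Delta-\Delta)$ is asymptotically tight and
that, for each $y$,
\begin{equation}\label{eq:linear}
 \sqrt n\bigl(\hat\Delta(y)-\Delta(y)\bigr)
 =\sum_{i,t}\frac{\sqrt n}{n_{it}}\sum_{j=1}^{n_{it}}
 \psi_{it,y}(Y_{itj},X_{itj})+o_p(1).
\end{equation}
The multivariate central limit theorem gives the weak limit in (b). The cell
$(1,T)$ has
$\psi_{1T,y}=\omega(X)(\mathbf 1\{Y\le y\}-F_{1T}(y,X))/\nu_{1T}(X)$ for
$X\in\calX_0$. This has positive variance, so $Z(y)$ is non-degenerate.

\emph{Step 5: The bootstrap.} Steps 1--3 do not involve the weights, and
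Lemma~\ref{lem:first} covers the weighted estimator. So
$\sqrt n(\hat\Delta^*-\hat\Delta)$ is asymptotically tight and satisfies
\eqref{eq:linear} with $(W_{itj}-1)\psi_{it,y}$ in place of $\psi_{it,y}$.
Take two independent sets of weights. The variables $W_{itj}-1$ are
independent random signs, so the two bootstrap processes converge jointly to
two independent copies of $Z$.

The norm of a centred Gaussian element of a separable Banach space can have an
atom only at zero \citep[Theorem~11.1]{DLS98}. Since $Z(y)$ is non-degenerate,
the distribution function $\Omega$ of $\sup|Z|$ is continuous. Let $\Omega_n$
be the conditional distribution function of the bootstrap statistic. The joint
convergence gives $\E\,\Omega_n(c)\to\Omega(c)$ and
$\E\,\Omega_n(c)^2\to\Omega(c)^2$ for each $c$. Hence $\Omega_n\to\Omega$ in
probability, uniformly by continuity and monotonicity. It follows that
$\Omega(\hat c_{1-\alpha})\to1-\alpha$ in probability, and (b) gives the
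coverage statement. The level of the test is the special case
$\Delta\equiv0$. Consistency holds because $\hat c_{1-\alpha}=O_p(1)$. This
proves (c).

\emph{Step 6: The link.} Let $\bar\ell_u$ be the functional
\eqref{eq:elllink} with $\Gamma$ in place of $\tilde\Gamma$. Let $\ell_u$
have, in addition, $g^\circ$ in place of $\tilde g$. Both vanish on tuples
whose first component is affine in $\Lambda_1^{-1}$ on $[u_0,u_1]$. Under (L),
Lemma~\ref{lem:korn} thus gives (P3) and the exact identity
\[
 \tilde\Gamma(u)-\Gamma(u)=\bar\ell_u(\tilde g)=\bar\ell_u(e).
\]
The denominator in \eqref{eq:elllink} is at least $u_1-u_0$. This gives (P2),
and with \eqref{eq:erate} it gives $\sup_u|\tilde\Gamma-\Gamma|=o(\delta)$.
Since $\tilde\Gamma$ and $\Gamma$ are Lipschitz with bounded constants, (P1)
follows.

Step~2 used the functionals only through (P1)--(P3), so its conclusions hold
for $\tilde b_u$. As in \eqref{eq:bias},
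\[
 \tilde\Gamma(u)-\langle\tilde b_u,B\tilde g\rangle-\Gamma(u)
 =(\bar\ell_u-B^*\tilde b_u)(e)=o(n^{-1/2}).
\]
Step~4 applies with only the second line of \eqref{eq:deriv}, which proves
(d). \qed

\end{document}
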